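\documentclass{amsart}
\usepackage{amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\U}{{\mathcal U}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\ad}{\operatorname{ad}_q}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[A short proof of the Engel identities]{A short proof of the Engel
identities for quantum Schubert cell algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
    Johnson and Melikyan proved that Lusztig root vectors $X_\mu$ and
    $X_\lambda$ with $\mu < \lambda$ satisfy $(\operatorname{ad}_q
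    X_\mu)^{c_{\max}+1}(X_\lambda) = 0$, where $c_{\max}$ is the largest
    coefficient of the highest root, and that this exponent is optimal. Their
    proof rests on a classification and on computer calculations. We obtain the
    identity from a single comparison of degrees, and its optimality from a
    homomorphism to a quantum torus. Both arguments treat all Lie types at
    once. We also extend their duality theorem to roots of unequal length, and
    give a uniform rule for the exact nilpotency index of any pair.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a simple Lie algebra, the adjoint action of a root vector is nilpotent for
reasons of degree: repeated brackets eventually leave the root system. This
reasoning does not carry over directly to a quantized enveloping algebra,
because a $q$-commutator of root vectors can be nonzero even when its degree is
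not a root. Nevertheless, quantum root vectors satisfy identities of Engel
type, of which the $q$-Serre relations are the first examples.

\subsection{Main topics}

The best exponent in these identities was determined by Johnson and Melikyan
\cite{JM}. Our purpose is to give a short proof of their result. It turns out
that the quantum identities also hold for reasons of degree, which become
visible after one Lusztig symmetry is applied.

\subsection{Background on quantum Schubert cells}

Let $\mathfrak{g}$ be a finite dimensional complex simple Lie algebra with Weyl
group $W$. A reduced expression for $w \in W$ orders the set $\Delta_w =
\Delta_+ \cap w(\Delta_-)$ and attaches to each $\beta \in \Delta_w$ a
\textit{Lusztig root vector} $X_\beta \in \U_q(\mathfrak{g})$ of degree
$\beta$. These vectors generate the \textit{quantum Schubert cell algebra}
$\U_q^+[w]$ of Lusztig \cite{L} and De Concini, Kac, and Procesi \cite{DKP}.
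Whenever two root vectors are compared, they are understood to come from the
same reduced expression.

\subsection*{Conventions and Notation}

The base field $\mathbb{K}$ is arbitrary, and $q \in \mathbb{K}^\times$ is not
a root of unity. The simple roots $\alpha_i$ are indexed by $\mathbf{I} =
\{1,\dots,n\}$, where $n > 1$. The root lattice $Q$ carries the $W$-invariant
form $\langle \,,\, \rangle$ for which short roots have squared length $2$. We
write $\hgt_i(\nu)$ for the coefficient of $\alpha_i$ in $\nu \in Q$. For
homogeneous elements $y$ and $z$ of a $Q$-graded algebra, put
\[
    (\ad y)(z) := [y, z] := yz - q^{\langle \deg y, \deg z \rangle} zy,
\]
and extend linearly in $z$.

\subsection{Main results}

Let $\theta$ be the highest root, and let $c_{\max} := \max_i \hgt_i(\theta)$.
The following are Theorems 1.1 and 1.2 of \cite{JM}.

\begin{theorem}
    \label{main}
    If $X_\mu$ and $X_\lambda$ are Lusztig root vectors in $\U_q^+[w]$ and $\mu
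    < \lambda$, then
    \[
        (\ad X_\mu)^{c_{\max} + 1}(X_\lambda) = 0.
    \]
\end{theorem}

\begin{theorem}
    \label{sharp}
    In every Lie type of rank $n > 1$, some $\U_q^+[w]$ has Lusztig root
    vectors $X_\mu$ and $X_\lambda$ with $\mu < \lambda$ and $(\ad
    X_\mu)^{c_{\max}}(X_\lambda) \neq 0$.
\end{theorem}

The least $k$ with $(\ad X_\mu)^k(X_\lambda) = 0$ is called the
\textit{nilpotency index} of the pair. Johnson and Melikyan prove both theorems
by computing all of these indices. They reduce to certain bigrassmannian
elements of $W$, classify those elements, and work out the relevant commutation
relations type by type. In type $E_8$, this leaves $1702$ elements of full
support, which are handled by computer. We know of no other proof.

Our proof of Theorem (\ref{main}) runs as follows. We may assume $X_\mu$ is a
Chevalley generator $E_i$. Then $X_\lambda$ lies in $\U^+ \cap T_i(\U^+)$,
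where $\U^+$ is the positive part of $\U_q(\mathfrak{g})$ and $T_i$ is a
Lusztig symmetry. This subalgebra is stable under $\ad E_i$. So $T_i^{-1}$
takes $(\ad E_i)^k(X_\lambda)$ to an element of $\U^+$ of degree $s_i(\lambda)
- k\alpha_i$. If that element is nonzero, then $k \leq \hgt_i(s_i(\lambda))
\leq c_{\max}$.

\subsection{Outline and other results}

Section (\ref{section, QSC}) lists the textbook facts we use and recalls from
\cite{JM} how pairs of root vectors are encoded by triples. Theorem
(\ref{main}) is proved in Section (\ref{section, bound}). The one lemma needed
there is due to Lusztig \cite[Section 38.1]{L}, and we include its proof. A
vanishing criterion by degrees, based on the Levendorskii--Soibelman rule,
already appears in \cite[Proposition 2.6]{JM}, where it is applied to
individual pairs. What we add is the observation that the linear functional
$\hgt_i \circ s_i$ gives the optimal uniform bound.

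In Section (\ref{section, adapted}) we find the nilpotency index for every
reduced expression adapted to an orientation of the Dynkin diagram, and deduce
Theorem (\ref{sharp}). The tool is the simplest case of Feigin's homomorphism
(see \cite{Ber}). The argument is modelled on the reflection functors of
Bernstein, Gelfand, and Ponomarev \cite{BGP}, and on the Hall algebra
descriptions of Lusztig's symmetries \cite{R} and of Feigin's homomorphism
\cite{BR}, though it uses no representations of quivers.

Section (\ref{section, duality}) gives a uniform proof of the duality theorem
\cite[Theorem 1.3]{JM} and removes its hypothesis on root lengths. The formulas
in Sections (\ref{section, adapted}) and (\ref{section, duality}) were
suggested in part by the symmetric invariant $\mathfrak{d}$ of modules over
quiver Hecke algebras, which Kashiwara and Oh \cite{KO} computed for the
cuspidal modules of adapted expressions. We do not use their results.

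Finally, Section (\ref{section, general}) identifies the index of an arbitrary
pair with the degree of a polynomial in $E_i$. Known properties of the dual
canonical basis then give an algorithm for the index that needs no tables.
Those properties are used nowhere else. We do not reprove the classification
results of \cite{JM} or recompute its tables.

\section{Quantum Schubert cells}

\label{section, QSC}

\subsection{The algebra \texorpdfstring{$\U_q(\mathfrak{g})$}{Uq(g)}}

Our conventions agree with \cite{Jantzen} and \cite{JM}. Put $d_i := \langle
\alpha_i, \alpha_i \rangle/2$, $q_i := q^{d_i}$, and $c_{ij} := \langle
\alpha_i, \alpha_j \rangle / d_i$. For a scalar $v$, put $\widehat{v} := v -
v^{-1}$ and $[m]_v := (v^m - v^{-m})/\widehat{v}$, with the usual factorials
$[m]_v!$ and binomial coefficients $\qbin{r}{m}_v$.

The algebra $\U_q(\mathfrak{g})$ is $Q$-graded, with generators $E_i$, $F_i$,
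$K_i^{\pm 1}$ of degrees $\alpha_i$, $-\alpha_i$, $0$. It satisfies $K_i y
K_i^{-1} = q^{\langle \alpha_i, \deg y \rangle} y$ for homogeneous $y$, and
$E_iF_j - F_jE_i = \delta_{ij}(K_i - K_i^{-1})/\widehat{q_i}$. Let $\U^+$,
$\U^0$, $\U^-$ be the subalgebras generated by the $E_i$, the $K_i^{\pm 1}$,
and the $F_i$. By \cite[Theorem 4.21]{Jantzen}, multiplication gives a linear
isomorphism
\begin{equation}
    \label{triangular}
    \U^+ \otimes \U^0 \otimes \U^- \cong \U_q(\mathfrak{g}),
\end{equation}
and $\U^+$ is presented by the $q$-Serre relations $(\ad E_i)^{1 - c_{ij}}(E_j)
= 0$ for $i \neq j$. Expanding both sides verifies the \textit{$q$-Leibniz
identity}
\begin{equation}
    \label{Leibniz}
    [a, yz] = [a, y]z + q^{\langle \deg a, \deg y \rangle} y[a, z].
\end{equation}

\subsection{Lusztig symmetries}

Let $\tau$ be the anti-automorphism of $\U_q(\mathfrak{g})$ that fixes each
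$E_i$ and $F_i$ and inverts each $K_i$. Note that $\tau([y, z]) = [\tau(z),
\tau(y)]$. When an index $i$ has been fixed, we abbreviate
\[
    D := \ad E_i, \qquad r_j := -c_{ij}, \qquad e_{j,m} :=
    \frac{D^m(E_j)}{[m]_{q_i}!} \qquad (j \neq i, \ 0 \leq m \leq r_j).
\]
Lusztig's automorphisms $T_i = T''_{i,1}$ of $\U_q(\mathfrak{g})$ satisfy the
braid relations, so $T_w$ is defined for $w \in W$. It sends degree $\nu$ to
degree $w(\nu)$, and therefore preserves $q$-commutators. We use the basic
formulas
\begin{equation}
    \label{T formulas}
    T_i^{-1} = \tau T_i \tau, \qquad T_i^{-1}(E_i) = -K_i^{-1}F_i, \qquad
    T_i(\tau(e_{j,m})) = e_{j, r_j - m}
\end{equation}
(see \cite[Section 8.14]{Jantzen} or \cite[37.1.3, 37.2.4, 37.2.5]{L}),
together with \cite[Proposition 8.20]{Jantzen}:
\begin{equation}
    \label{positivity}
    T_w(E_j) \in \U^+ \text{ if } w(\alpha_j) > 0, \qquad T_w(E_j) = E_k \text{
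    if } w(\alpha_j) = \alpha_k.
\end{equation}

\subsection{The set \texorpdfstring{$\Gamma(W)$}{Gamma(W)}}

The roots and root vectors of a reduced word $(i_1, \dots, i_N)$ are
\[
    \beta_k = s_{i_1} \cdots s_{i_{k-1}}(\alpha_{i_k}), \qquad X_{\beta_k} =
    T_{i_1} \cdots T_{i_{k-1}}(E_{i_k}),
\]
ordered by $\beta_1 < \cdots < \beta_N$. Following \cite[Section 3]{JM}, let
$\Gamma(W)$ be the set of triples $x = (w, i, j)$ with $\ell(s_i w s_j) =
\ell(w) - 2$. For such a triple we always write
\[
    u := s_i w s_j, \qquad \beta := u(\alpha_j), \qquad Y := T_u(E_j), \qquad X
    := T_i(Y),
\]
and we let $\N(x)$ be the least $k$ with $(\ad E_i)^k(X) = 0$. Lengths add in
the product $s_i u s_j$, so $\beta$ and $s_i(\beta)$ are positive roots and
$T_iT_u = T_{s_iu}$. Hence (\ref{positivity}) gives
\begin{equation}
    \label{X and Y}
    X, Y \in \U^+.
\end{equation}

Given $k < l$, take $x = (s_{i_k} \cdots s_{i_l}, i_k, i_l)$. The automorphism
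$T_{i_1} \cdots T_{i_{k-1}}$ carries the pair $(E_i, X)$ to $(X_{\beta_k},
X_{\beta_l})$. Thus the nilpotency index of the latter pair is $\N(x)$.

\section{Nilpotency indices: The upper bound}

\label{section, bound}

Fix $i \in \mathbf{I}$, and let $B_i$ be the subalgebra of $\U^+$ generated by
the elements $e_{j,m}$.

\begin{lemma}[Lusztig]
    \label{B lemma}
    We have $D(B_i) \subseteq B_i$, $\ \U^+ = \sum_{m \geq 0} B_i E_i^m$, and
    \[
        B_i = \U^+ \cap T_i(\U^+).
    \]
\end{lemma}

\begin{proof}
    The map $D$ sends $e_{j,m}$ to a multiple of $e_{j,m+1}$ if $m < r_j$, and
    it kills $e_{j,r_j}$ by the $q$-Serre relations. So $D(B_i) \subseteq B_i$
    by (\ref{Leibniz}). Consequently $E_iB_i \subseteq B_i + B_iE_i$. Since
    $E_j \in B_i$ for $j \neq i$, the space $\sum_m B_iE_i^m$ is a left ideal
    of $\U^+$. It contains $1$, so it equals $\U^+$.

    The last formula in (\ref{T formulas}) shows $T_i^{-1}(B_i) \subseteq
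    \U^+$. Conversely, suppose $y = \sum_m b_mE_i^m$, with $b_m \in B_i$, lies
    in $T_i(\U^+)$. Then
    \[
        \sum_m T_i^{-1}(b_m) \, (-K_i^{-1}F_i)^m = T_i^{-1}(y) \in \U^+.
    \]
    Each $T_i^{-1}(b_m)$ is in $\U^+$, so (\ref{triangular}) forces $b_m = 0$
    for $m > 0$. Thus $y \in B_i$.
\end{proof}

\begin{theorem}
    \label{bound}
    For all $x = (w, i, j) \in \Gamma(W)$, we have $\N(x) \leq \hgt_i(\beta) +
    1$.
\end{theorem}

\begin{proof}
    By (\ref{X and Y}) and Lemma (\ref{B lemma}), $X$ lies in $B_i$, and hence
    so does $D^k(X)$. Therefore $T_i^{-1}(D^k(X))$ lies in $\U^+$. Its degree
    is
    \[
        s_i(s_i(\beta) + k\alpha_i) = \beta - k\alpha_i.
    \]
    If $k > \hgt_i(\beta)$, the coefficient of $\alpha_i$ here is negative, and
    $\U^+$ is zero in this degree.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{main})]
    Since $\beta$ is a root, $\hgt_i(\beta) \leq \hgt_i(\theta) \leq c_{\max}$.
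    Now apply Theorem (\ref{bound}).
\end{proof}

\section{Nilpotency indices: The adapted case}

\label{section, adapted}

To show that $D^k(X)$ is nonzero, we map it to a quantum torus. There, every
homogeneous element is a scalar multiple of a monomial.

\subsection{Feigin's homomorphism}

Let $\Omega$ be an orientation of the graph underlying the Dynkin diagram.
Define a skew-symmetric bilinear form $\omega$ on $Q$ by $\omega(\alpha_a,
\alpha_b) = -\langle \alpha_a, \alpha_b \rangle$ for each arrow $a \to b$, and
$\omega(\alpha_a, \alpha_b) = 0$ if $a$ and $b$ are not adjacent. Let
${\mathcal T}_\Omega$ be the algebra with generators $t_a^{\pm 1}$ ($a \in
\mathbf{I}$) and relations $t_at_b = q^{\omega(\alpha_a, \alpha_b)} t_bt_a$,
graded by $\deg t_a = \alpha_a$. Its homogeneous elements satisfy $yz =
q^{\omega(\deg y, \deg z)} zy$.

Suppose $i$ is a source of $\Omega$. Then
\[
    \langle \alpha_i, \nu \rangle - \omega(\alpha_i, \nu) = -2d_i
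    \hgt_i(s_i(\nu)) \qquad (\nu \in Q),
\]
since both sides equal $2d_i$ at $\nu = \alpha_i$ and $-2d_ir_j$ at $\nu =
\alpha_j$ for $j \neq i$. So if $y \in {\mathcal T}_\Omega$ has degree $\nu$
and $h = \hgt_i(s_i(\nu))$, then $[t_i, y] = (1 - q_i^{-2h}) t_iy$. Replacing
$y$ by $t_iy$ lowers $h$ by one, and hence
\begin{equation}
    \label{torus}
    (\ad t_i)^m(y) = \Big( \prod_{s = 0}^{m - 1} \big(1 - q_i^{-2(h - s)}\big)
    \Big) \, t_i^m y.
\end{equation}
For $y \neq 0$ and $h \geq 0$, this vanishes exactly when $m > h$.

For any arrow $a \to b$, the same calculation in the two variables $t_a, t_b$
gives $(\ad t_a)^{1 - c_{ab}}(t_b) = 0$, and the defining relation says $[t_b,
t_a] = 0$. Nonadjacent generators commute. Thus the $q$-Serre relations hold,
and there is a homomorphism of graded algebras
\[
    \phi_\Omega : \U^+ \to {\mathcal T}_\Omega, \qquad E_a \mapsto t_a.
\]
Write $s_i\Omega$ for the orientation obtained from $\Omega$ by reversing the
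arrows at $i$.

\begin{lemma}
    \label{reflection}
    If $i$ is a source of $\Omega$, there is an isomorphism $\sigma : {\mathcal
    T}_{s_i\Omega} \to {\mathcal T}_\Omega$ such that $\phi_\Omega \circ T_i =
    \sigma \circ \phi_{s_i\Omega}$ on $T_i^{-1}(B_i)$.
\end{lemma}

\begin{proof}
    We use primes for the form and the generators attached to $s_i\Omega$, and
    put $v := q_i$. Let $j \neq i$ and $r := r_j$. Since $1 - v^{-2k} =
    v^{-k}\,\widehat{v}\,[k]_v$, formula (\ref{torus}) gives
    \[
        \phi_\Omega(e_{j,m}) = \gamma_m t_i^m t_j, \qquad \text{where }
        \gamma_m := \widehat{v}^{\,m} v^{-rm + m(m-1)/2} \qbin{r}{m}_v \neq 0.
    \]
    The relation $t'_jt'_i = v^r t'_it'_j$ is $t_it_j = v^r t_jt_i$ read
    backwards, so we also have $\phi_{s_i\Omega}(\tau(e_{j,m})) = \gamma_m t'_j
    (t'_i)^m$.

    From $s_i(\alpha_j) = \alpha_j + r_j\alpha_i$ and $\omega(\alpha_i,
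    \alpha_j) = d_ir_j$, we get $\omega(s_i(\alpha_a), s_i(\alpha_b)) =
    \omega'(\alpha_a, \alpha_b)$ for all $a, b \in \mathbf{I}$. Therefore
    sending each $t'_a$ to any nonzero element of degree $s_i(\alpha_a)$
    defines an isomorphism. We choose
    \[
        \sigma(t'_i) := v\,\widehat{v}^{\,-2}\, t_i^{-1}, \qquad \sigma(t'_j)
        := \phi_\Omega(e_{j,r_j}) \quad (j \neq i).
    \]
    By (\ref{T formulas}), the elements $\tau(e_{j,m})$ generate
    $T_i^{-1}(B_i)$, so it suffices to compare the two maps on them. Using
    $t_jt_i^{-m} = v^{rm} t_i^{-m}t_j$, we find
    \begin{align*}
        \sigma\big(\phi_{s_i\Omega}(\tau(e_{j,m}))\big)
        &= \gamma_m \gamma_r \, v^{m + rm} \, \widehat{v}^{\,-2m} \,
        t_i^{r-m}t_j
        \\
        &= \widehat{v}^{\,r-m} \, v^{(m(m+1) - r(r+1))/2} \qbin{r}{m}_v
        t_i^{r-m}t_j
        = \gamma_{r-m} t_i^{r-m}t_j.
    \end{align*}
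    This is $\phi_\Omega(e_{j,r-m}) = \phi_\Omega(T_i(\tau(e_{j,m})))$.
\end{proof}

\subsection{Proof of Theorem (\ref{sharp})}

\begin{definition}
    A word $(i_1, \dots, i_N)$ is \textit{adapted} to $\Omega$ if $i_k$ is a
    source of $s_{i_{k-1}} \cdots s_{i_1}\Omega$ for every $k$.
\end{definition}

\begin{theorem}
    \label{adapted}
    Let $x = (w, i, j) \in \Gamma(W)$. If $w$ has a reduced word $(i, \dots,
    j)$ that is adapted to some orientation $\Omega$, then $\N(x) =
    \hgt_i(\beta) + 1$.
\end{theorem}

\begin{proof}
    We claim that $\phi_\Omega(T_{i_1} \cdots T_{i_{N-1}}(E_{i_N})) \neq 0$ for
    every $\Omega$ and every reduced word adapted to it. This is clear for $N =
    1$. For $N > 1$, the element $y = T_{i_2} \cdots T_{i_{N-1}}(E_{i_N})$ lies
    in $T_{i_1}^{-1}(B_{i_1})$ by (\ref{X and Y}) and Lemma (\ref{B lemma}). By
    induction, $\phi_{s_{i_1}\Omega}(y) \neq 0$. Lemma (\ref{reflection}) then
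    gives $\phi_\Omega(T_{i_1}(y)) \neq 0$, as claimed.

    Thus $\phi_\Omega(X)$ is a nonzero element of degree $s_i(\beta)$. By
    (\ref{torus}) with $h = \hgt_i(\beta)$, we have $\phi_\Omega(D^h(X)) \neq
    0$. So $\N(x) > h$, and Theorem (\ref{bound}) gives equality.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{sharp})]
    Choose $i$ with $\hgt_i(\theta) = c_{\max}$. The Dynkin diagram is a tree,
    so we can write $\mathbf{I} = \mathbf{I}_+ \sqcup \mathbf{I}_-$ with $i \in
    \mathbf{I}_+$ and with every edge joining the two parts. List
    $\mathbf{I}_+$, beginning with $i$, then list $\mathbf{I}_-$, and repeat
    this list periodically. The resulting word is adapted to the orientation
    whose arrows all point from $\mathbf{I}_+$ to $\mathbf{I}_-$. By a
    classical theorem of Steinberg \cite{St} (see also \cite[Chapter V, \S 6,
    Exercise 2]{Bourbaki}), its first $|\Delta_+|$ letters form a reduced word
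    for the longest element $w_0$.

    The first root of this word is $\mu = \alpha_i$. Since $n > 1$, the root
    $\lambda = s_i(\theta)$ is positive and differs from $\alpha_i$, so it
    occurs later. The triple of the pair $(X_\mu, X_\lambda)$ has $\beta =
    \theta$. By Theorem (\ref{adapted}), its nilpotency index is $c_{\max} +
    1$.
\end{proof}

\section{Nilpotency indices: Duality}

\label{section, duality}

The main theorems are now proved. Next, for $x = (w, i, j) \in \Gamma(W)$, put
$x^* := (w^{-1}, j, i)$. In \cite[Theorem 1.3]{JM}, the equality $\N(x) =
\N(x^*)$ is checked type by type when $d_i = d_j$. The general statement is as
follows.

\begin{theorem}
    \label{duality}
    For all $x = (w, i, j) \in \Gamma(W)$,
    \[
        d_i \, (\N(x) - 1) = d_j \, (\N(x^*) - 1).
    \]
\end{theorem}

We first compare left and right $q$-commutators. The only property of $\U^+$
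needed for this, besides its grading, is that it is a domain \cite[Chapter
I.6]{BG}.

\begin{lemma}
    \label{left and right}
    Let $a, b \in \U^+$ be homogeneous of nonzero degrees $\mu, \lambda$. Put
    $A := \ad a$, $z_0 := a$, and $z_{k+1} := [z_k, b]$. If $A^d(b) \neq 0$,
    $A^{d+1}(b) = 0$, and $z_{e+1} = 0$ for some $d, e \geq 0$, then $d\langle
    \mu, \mu \rangle \leq e\langle \lambda, \lambda \rangle$.
\end{lemma}

\begin{proof}
    We may assume $d \geq 1$. Suppose $y$ and $z$ are homogeneous and
    $A^{m+1}(y) = A^{p+1}(z) = 0$. Iterating (\ref{Leibniz}) gives
    $A^{m+p+1}(yz) = 0$ and
    \begin{equation}
        \label{top term}
        A^{m+p}(yz) = C_{m,p} \, q^{p\langle \mu, \deg y \rangle} A^m(y)A^p(z),
    \end{equation}
    where $C_{m,p} = v^{mp}\qbin{m+p}{m}_v$ with $v = q^{\langle \mu, \mu
    \rangle/2}$. Note that $C_{m,p} = C_{p,m} \neq 0$.

    We claim that for $k \geq 1$, $A^{kd}(z_k) = 0$ and $A^{kd-1}(z_k) =
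    \kappa_k \, (A^d(b))^k$ for a scalar $\kappa_k$. Since $z_1 = A(b)$, this
    holds for $k = 1$ with $\kappa_1 = 1$. For the inductive step, apply
    (\ref{top term}) to both terms of $z_{k+1} = z_kb - q^{\langle \mu +
    k\lambda, \lambda \rangle} bz_k$. This proves the claim for $k + 1$, with
    \[
        \kappa_{k+1} = \kappa_k \, C_{kd-1,d} \, q^{kd\langle \mu, \lambda
        \rangle} \big( q^{d\langle \mu, \mu \rangle} - q^{k\langle \lambda,
        \lambda \rangle} \big).
    \]
    As $z_{e+1} = 0$ and $\U^+$ is a domain, $\kappa_{e+1} = 0$. Hence
    $d\langle \mu, \mu \rangle = k\langle \lambda, \lambda \rangle$ for some $k
    \leq e$.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{duality})]
    Extend a reduced word $(i_1, \dots, i_l)$ for $w$, with $i_1 = i$ and $i_l
    = j$, to a reduced word $(i_1, \dots, i_N)$ for $w_0$. Put $a :=
    X_{\beta_1}$ and $b := X_{\beta_l}$. Let $k \mapsto k'$ be the diagram
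    automorphism with $w_0(\alpha_k) = -\alpha_{k'}$. For each $k$, the word
    $(i'_{k+1}, \dots, i'_N, i_1, \dots, i_k)$ is again a reduced word for
    $w_0$. So (\ref{positivity}) gives $T_{i'_{k+1}} \cdots
    T_{i'_N}(X_{\beta_k}) = E_{i'_k}$, and by (\ref{T formulas}),
    \[
        \tau(X_{\beta_k}) = T_{i'_N} \cdots T_{i'_{k+1}}(E_{i'_k}).
    \]
    Thus $(\tau(b), \tau(a))$ is a pair of root vectors for the word $(i'_N,
    \dots, i'_1)$, and its triple is the image of $x^*$ under the diagram
    automorphism. Such a relabelling preserves the definitions of
    $\U_q(\mathfrak{g})$ and of the $T_k$, so this pair has index $\N(x^*)$.

    Since $\tau(z_k) = (\ad \tau(b))^k(\tau(a))$, Lemma (\ref{left and right})
    applies with $d = \N(x) - 1$ and $e = \N(x^*) - 1$. It yields $d_i(\N(x) -
    1) \leq d_j(\N(x^*) - 1)$. Exchanging $x$ and $x^*$ gives the opposite
    inequality.
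\end{proof}

\section{Nilpotency indices: The general case}

\label{section, general}

The reductions and tables of \cite{JM} determine $\N(x)$ for every $x \in
\Gamma(W)$. We close with another way to find this number.

\subsection{The index as a degree}

\begin{proposition}
    \label{degree}
    Let $x = (w, i, j) \in \Gamma(W)$. Using Lemma (\ref{B lemma}), write $Y =
    \sum_{m = 0}^d b_mE_i^m$, with $b_m \in B_i$ homogeneous and $b_d \neq 0$.
    Then $\N(x) = d + 1$.
\end{proposition}

\begin{proof}
    Put $\widetilde{D} := T_i^{-1}DT_i = \ad(-K_i^{-1}F_i)$, so that $\N(x)$ is
    the least $k$ with $\widetilde{D}^k(Y) = 0$. For $a \in \mathbf{I}$,
    \[
        \widetilde{D}(E_a) = K_i^{-1}(E_aF_i - F_iE_a) = \delta_{ia}(1 -
        K_i^{-2})/\widehat{q_i}.
    \]
    By (\ref{Leibniz}), $\widetilde{D}$ maps $\U^+$ into the direct sum of
    $\U^+$-bimodules $\U^+ \oplus K_i^{-2}\U^+$. Its first component $\partial
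    : \U^+ \to \U^+$ (a multiple of Kashiwara's skew derivation \cite{Kas})
    satisfies
    \[
        \partial(E_a) = \delta_{ia}/\widehat{q_i}, \qquad \partial(yz) =
        \partial(y)z + q^{-\langle \alpha_i, \deg y \rangle} y\,\partial(z).
    \]
    All the elements $\widetilde{D}^k(Y)$ lie in $\U^+$, by the proof of
    Theorem (\ref{bound}). Hence $\widetilde{D}^k(Y) = \partial^k(Y)$.

    If $y$ is homogeneous and $\partial(y) = 0$, then $\partial([E_i, y]) = (y
    - y)/\widehat{q_i} = 0$. So $\partial$ kills each $e_{j,m}$, and therefore
    all of $B_i$. It follows that for homogeneous $b \in B_i$ and $m \geq 1$,
    \[
        \partial(bE_i^m) = q^{-\langle \alpha_i, \deg b \rangle} \, q_i^{1-m}
        [m]_{q_i} \, \widehat{q_i}^{\,-1} \, bE_i^{m-1}.
    \]
    Thus $\partial^d(Y)$ is a nonzero multiple of $b_d$, and $\partial^{d+1}(Y)
    = 0$.
\end{proof}

\subsection{An algorithm}

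Let $N = |\Delta_+|$. For a reduced word $\mathbf{i}$ for $w_0$, the monomials
$P_{\mathbf{i}}(\mathbf{n}) := X_{\beta_N}^{n_N} \cdots X_{\beta_1}^{n_1}$,
with $\mathbf{n} \in \mathbb{Z}_{\geq 0}^N$, form a basis of $\U^+$
\cite[Theorem 8.24]{Jantzen}. For the moment let $q$ be an indeterminate, and
let $R \subset \mathbb{Q}(q)$ be the ring obtained from $\mathbb{Z}[q^{\pm 1}]$
by inverting $1 - q^{2m}$ for all $m \geq 1$. We quote two properties of
Lusztig's parametrizations $\mathbf{n} \mapsto b_{\mathbf{i}}(\mathbf{n})$ of
the dual canonical basis.

\begin{enumerate}
    \item We have $b_{\mathbf{i}}(\mathbf{n}) \in R^\times
        P_{\mathbf{i}}(\mathbf{n}) + \sum_{\mathbf{m} < \mathbf{n}} R \,
        P_{\mathbf{i}}(\mathbf{m})$, where $<$ is the lexicographic order.
        There are no lower terms when $\mathbf{n}$ is a unit vector. See
        \cite[Section 4]{Kimura}.

    \item If $\mathbf{i}'$ differs from $\mathbf{i}$ by a braid move, then
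        $b_{\mathbf{i}}(\mathbf{n}) = b_{\mathbf{i}'}(\mathbf{n}')$, where
        $\mathbf{n}'$ comes from $\mathbf{n}$ by a piecewise linear change of
        the entries in the positions of the move. A move of length $2$ swaps
        two entries, and a move of length $3$ acts by
        \[
            (a, b, c) \mapsto (b + c - p, \ p, \ a + b - p), \qquad p = \min(a,
            c).
        \]
        For these formulas and those of lengths $4$ and $6$, see \cite[Theorem
        5.2 and Proposition 7.1]{BZ}.
\end{enumerate}

\begin{corollary}
    \label{algorithm}
    Let $x = (w, i, j) \in \Gamma(W)$. Take a reduced word $\mathbf{i}$ for
    $w_0$ that begins with a reduced word for $u$ followed by $j$, and let
    $\mathbf{n}$ be the unit vector in position $\ell(u) + 1$. Apply braid
    moves as in (2) to reach a pair $(\mathbf{i}', \mathbf{n}')$ in which
    $\mathbf{i}'$ begins with $i$. Then $\N(x) = n'_1 + 1$, for all
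    $\mathbb{K}$ and $q$.
\end{corollary}

\begin{proof}
    By (1) and (2),
    \[
        Y = P_{\mathbf{i}}(\mathbf{n}) \in R^\times P_{\mathbf{i}'}(\mathbf{n}')
        + \sum_{\mathbf{m} < \mathbf{n}'} R \, P_{\mathbf{i}'}(\mathbf{m}).
    \]
    This identity holds in the $R$-form of $\U^+$, so it specializes to any $q
    \in \mathbb{K}^\times$ that is not a root of unity, and its leading
    coefficient stays nonzero. The first root vector of $\mathbf{i}'$ is $E_i$,
    and the others lie in $B_i$ by (\ref{X and Y}) and Lemma (\ref{B lemma}).
    Hence $P_{\mathbf{i}'}(\mathbf{m}) \in B_iE_i^{m_1}$. Every term has $m_1
    \leq n'_1$, and the terms with $m_1 = n'_1$ have nonzero sum by linear
    independence. Now apply Proposition (\ref{degree}).
\end{proof}

\begin{example}
    In type $A_3$, let $x = (s_2s_1s_2s_3, 2, 3)$, so that $u = s_1s_2$. Two
    braid moves transform $(\mathbf{i}, \mathbf{n})$ as follows:
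    \[
        (123121, \ 001000) \longrightarrow (121321, \ 000100) \longrightarrow
        (212321, \ 000100).
    \]
    Thus $\N(x) = 1$. Here $\beta = \alpha_1 + \alpha_2 + \alpha_3$, so the
    inequality in Theorem (\ref{bound}) is strict. This shows that the
    hypothesis of Theorem (\ref{adapted}) cannot be dropped.
\end{example}

\end{document}
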